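\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbC}{\mathbf{C}}
\newcommand{\bbZ}{\mathbf{Z}}
\newcommand{\bbA}{\mathbf{A}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Mbar}{\overline{M}_X}
\newcommand{\wedgeE}{\Lambda^kE}
\newcommand{\ShHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
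\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Repc}{\Rep_n^{\mathrm{cyc}}}
\newcommand{\Repd}{\Rep_n^{\mathrm{dis}}}

\begin{document}

\title[Embedded Components]{Embedded Components of the Moduli Space of Torsion-Free Sheaves on a Planar Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Altman, Iarrobino, and Kleiman, the compactified Jacobian of an integral curve with planar singularities is irreducible, reduced, and Cohen--Macaulay. Rego extended irreducibility to the moduli space of torsion-free sheaves of any rank. We prove that the other two properties do not extend. If the curve has a point of multiplicity at least $292$, then in every sufficiently large rank the moduli space has embedded components, and its underlying variety is not Cohen--Macaulay. The same holds for Quot schemes of points and for the scheme of commuting matrices that satisfy the equation of the curve.
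\end{abstract}

\maketitle

\section{Introduction}
The stable vector bundles of coprime rank $r$ and degree $d$ on a singular curve $X$ are compactified by the \texttt{moduli space of torsion-free sheaves} $\Mbar(r,d)$. For $r=1$ this is the \texttt{compactified Jacobian}, whose behavior is governed by the embedding dimension of the singularities. A non-planar singularity forces extra components \cite{KK81}, and Kass described one of them explicitly for non-Gorenstein curves \cite{Kas12}. If all singularities are planar, then the compactified Jacobian is irreducible, reduced, and Cohen--Macaulay \cite{AIK77}. For such curves Rego proved that $\Mbar(r,d)$ is irreducible in every rank \cite{Reg82}.

Does the rest of the rank $1$ theorem also hold in every rank? It does for nodal curves, and this fact underlies the study of vector bundles by degeneration. We show that it fails for every curve with a planar singularity of high enough multiplicity.

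\begin{theoremalpha} \label{Thm: A}
Let $X$ be a curve with planar singularities, one of which has multiplicity at least $292$. Then for all sufficiently large $r$ and all $d$ coprime to $r$,
\begin{enumerate}
\item the scheme $\Mbar(r,d)$ is not reduced;
\item the variety $\Mbar(r,d)_{\mathrm{red}}$ does not satisfy Serre's condition $S_2$.
\end{enumerate}
\end{theoremalpha}

This is contained in Theorem~\ref{Thm: ARefined}, which also treats Quot schemes. Since $\Mbar(r,d)$ is irreducible and generically smooth, Item~(1) says that it has \texttt{embedded components}. Item~(2) says that discarding them does not restore the Cohen--Macaulay property. In particular, for any one-parameter smoothing of $X$, the closure of the generic fiber in the relative moduli space is not Cohen--Macaulay.

Theorem~\ref{Thm: A} comes from a statement about matrices. Given $h \in \bbC[x,y]$, let $\Rep_n(h)$ be the scheme of pairs of $n \times n$ matrices $(\mathsf{x},\mathsf{y})$ defined by
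\[
\mathsf{x}\mathsf{y}=\mathsf{y}\mathsf{x}, \qquad h(\mathsf{x},\mathsf{y})=0.
\]

\begin{theoremalpha} \label{Thm: B}
Let $h$ be a reduced polynomial with multiplicity at least $292$ at the origin. Then for all sufficiently large $n$, the local ring of $\Rep_n(h)$ at $(0,0)$ is not reduced, and its reduction does not satisfy $S_2$.
\end{theoremalpha}

The number $292$ is the output of the dimension count in Section~\ref{Sec: Count} and has not been optimized. The proof gives no explicit bound on $r$ or $n$, and it leaves open the case of low multiplicity, including the ADE singularities.

\subsection*{Comparison with Past Work}
To our knowledge, these are the first examples of a curve with planar singularities whose moduli space of stable torsion-free sheaves is non-reduced or not Cohen--Macaulay. For a node the local model is $\Rep_n(xy)$, which is reduced and Cohen--Macaulay by work of Seshadri, Strickland, and Faltings \cite{Ses82, Str82, Fal96}. Kass found non-reduced compactified Jacobians \cite{Kas15}, necessarily for non-planar curves. Sempliner and Yang recently proved that the equation $\mathsf{x}\mathsf{y}=\mathsf{y}\mathsf{x}$ alone defines a normal Cohen--Macaulay scheme \cite{SY26}. We do not use their result, but it shows that the pathology in Theorem~\ref{Thm: B} is created by the equation of the curve.

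The extra components in \cite{KK81}, like those in \cite{Iar72}, are detected by a family whose dimension is too large. By Rego's theorem there is no such family in $\Mbar(r,d)$. We construct one in an auxiliary space and transfer the consequence to $\Mbar(r,d)$ by invariant theory. The auxiliary space is modeled on degenerations of bundles with fixed determinant, which were studied for nodal curves in \cite{NS97, Sun03}. The transfer uses a determinant pairing of the kind that appears in strange duality \cite{MO07}, and it is related to the invariant theory of arcs in \cite{LS21}. We also borrow from Drinfeld the use of Weierstrass preparation to pass from arcs to finite-dimensional models \cite{Dri02}, and the interpolation between attracting and repelling sets \cite{Dri13}.

\subsection*{Conventions}
We work over $\bbC$. \textbf{Curves} are integral and projective. The \textbf{degree} of a sheaf $F$ on a curve $X$ is $\chi(F)-\rk(F)\chi(\calO_X)$. We put $P=\bbC[x,y]$ and $\fm=(x,y)$, and $\Hilb^\ell$ is the Hilbert scheme of $\ell$ points of $\bbA^2$.

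Let $V=\bbC^n$, with basis $e_1,\dots,e_n$. For an algebra $A$ of finite type over a ring $R$, we write $\Rep_n(A)$ for the $R$-scheme of representations $\rho$ of $A$ on $V$. Thus $\Rep_n(h)=\Rep_n(P/(h))$. The open subschemes $\Repd \subset \Repc$ parameterize the modules supported at $n$ \textbf{distinct} points and the \textbf{cyclic} modules.

A Noetherian local ring is \textbf{defective} if it is not reduced and its reduction does not satisfy $S_2$. For excellent rings, this property is unaffected by completion and by adjoining power series variables.

\section{Proof of Theorem~\ref{Thm: A}}
In this section we deduce Theorem~\ref{Thm: A} from Theorem~\ref{Thm: B}. Let $X$ be a curve of arithmetic genus $p_a \ge 2$, and let $p \in X$ be a singular point with completed local ring $\widehat{\calO}=\bbC[[x,y]]/(h)$. By finite determinacy, we may take $h$ to be a reduced polynomial. Say that a rank $r$ sheaf $F$ has \textbf{type $\fm$} if it is locally free away from $p$ and its completed stalk at $p$ is isomorphic to $M:=(\fm\widehat{\calO})^{\oplus r}$.

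\begin{lemma} \label{Lemma: LocToGlo}
If $F$ has type $\fm$, then the miniversal deformation ring of $F$ and the completed local ring of $\Rep_r(h)$ at $(0,0)$ are power series rings over a common ring.
\end{lemma}
\begin{proof}
The deformation functor $\Def(M)$ has a hull because $\Ext^1(M,M)$ has finite length. It is enough to show that both deformation problems map smoothly to $\Def(M)$.

By the local-to-global spectral sequence, the natural map $\Ext^i(F,F) \to \Ext^i(M,M)$ is surjective for $i=1$ and injective for $i=2$. Hence $\Def(F) \to \Def(M)$ is smooth.

A deformation of $(0,0)$ over an Artin local ring $R$ is an $\widehat{\calO}\otimes R$-module structure on $R^r$. Equivalently, it is an $R$-flat quotient of $(\widehat{\calO} \otimes R)^r$ deforming $\widehat{\calO}^r/M$. Taking the kernel defines a map to $\Def(M)$. Since $\widehat{\calO}$ is Gorenstein, $\Ext^1(M,\widehat{\calO})=0$. The inclusion of the kernel therefore lifts along any small extension of deformations of $M$, and a lift is automatically injective with flat cokernel. So this map is smooth as well.
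\end{proof}

\begin{lemma} \label{Lemma: Stable}
For coprime $r \ge 1$ and $d$, there is a stable sheaf of type $\fm$ with rank $r$ and degree $d$.
\end{lemma}
\begin{proof}
For $r=1$, twist the ideal sheaf of $p$ by a line bundle. For $r>1$, write $(r,d)=v'+v''$, where $v'=(r',d')$ and $v''=(r'',d'')$ have positive rank and $r'd''-r''d'=1$. Let $F'$ and $F''$ be the sheaves constructed for $v'$ and $v''$. They are locally split iterated extensions of rank $1$ sheaves of type $\fm$. Since $\End(\fm\widehat{\calO})/\widehat{\calO}$ has length $1$,
\[
\chi(\ShHom(F'',F'))=r'r''(2-p_a)-1<0.
\]
A nonzero class in $H^1(\ShHom(F'',F'))$ gives a locally split, non-split extension $0 \to F' \to F \to F'' \to 0$, and $F$ has type $\fm$.

Stability follows by a standard argument. The additive function $e=r\deg-d\rk$ takes the value $b-a$ on the class $av'+bv''$. Let $G \subset F$ be a nonzero proper subsheaf. The class of $G \cap F'$ has $b \le 0$, so $e(G \cap F')<0$ unless $G \cap F'=0$. The class of the image $G'' \subset F''$ has $a \ge 0$ and $b \le 1$, so $e(G'') \le 1$, with equality only if $G''=F''$. Since the extension does not split, $e(G) \le 0$, and equality is excluded by coprimality.
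\end{proof}

\begin{theorem} \label{Thm: ARefined}
Let $X$ be a curve that has a planar singularity of multiplicity at least $292$. Then there is an integer $n_0$ such that each of the following schemes has a defective local ring:
\begin{enumerate}
\item $\Mbar(r,d)$, for $r \ge n_0$ and $d$ coprime to $r$;
\item the Quot scheme of length $n$ quotients of $\calO_X^r$, for $r \ge n \ge n_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The multiplicity forces $p_a \ge 2$. Choose $n_0$ so that Theorem~\ref{Thm: B} holds for $n \ge n_0$. The completed local ring of $\Mbar(r,d)$ at a stable sheaf $F$ pro-represents $\Def(F)$ \cite[Thm.~4.5.1]{HL10}, so Item~(1) follows from Lemmas~\ref{Lemma: LocToGlo} and~\ref{Lemma: Stable}. For Item~(2), consider the quotient that evaluates the first $n$ summands at $p$. A deformation of it consists of a deformation of $(0,0) \in \Rep_n(h)$ and arbitrary images for the other $r-n$ generators.
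\end{proof}

\section{Proof of Theorem~\ref{Thm: B}} \label{Sec: B}
The proof compares two spaces of matrices over finite schemes. Fix an integer $k \ge 1$.

\begin{definition}
Consider the vector bundle over $\Hilb^\ell$ of pairs $(Z,u)$, where $u$ is a $k \times 4$ matrix with entries in $\calO_Z$. Let $Y^\ell$ be the closure of the locus where $Z$ is reduced and $u$ has rank $1$ at every point of $Z$. For a reduced polynomial $f$, let $Y^\ell_f \subset Y^\ell$ be the closure of the sublocus where $Z$ lies in the smooth part of $\{f=0\}$.
\end{definition}

Each point of $Z$ contributes $1+(k+3)$ parameters, so
\begin{equation} \label{Eqn: DimY}
\dim Y_f^\ell=\ell(k+4).
\end{equation}
We will show that if Theorem~\ref{Thm: B} fails, then, for suitable $f$, the following family is contained in $Y^\ell_f$.

\begin{proposition} \label{Prop: Excess}
Let $k=\ell=21060$. There are a form $f_* \in P$ of degree $162$ and a constructible set $\Sigma \subset Y^\ell$ with $\dim \Sigma>\ell(k+4)$ such that, for every $(Z,u) \in \Sigma$, the ideal $I_Z$ contains $\fm^{291}$ and is generated at the origin by $f_*$ and one other element.
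\end{proposition}

The proposition is proved in Section~\ref{Sec: Count}. The link between $Y^\ell$ and $\Rep_n(h)$ is provided by Pl\"ucker coordinates.

\begin{definition}
Put $E=\bbC^{k+4}$, and let $A$ be a $\bbC$-algebra. An element $w \in \wedgeE \otimes A$ is \textbf{decomposable} if $w=s_1 \wedge \dots \wedge s_k$ with $s_i \in E \otimes A$. If the $s_i$ are the rows of a matrix $(M \,|\, M')$ with $M$ square, then $\det M$ and the entries of $\adj(M)M'$ are, up to sign, coordinates of $w$. For arbitrary $w$, we write $g(w)$ and $u(w)$ for the element and the $k \times 4$ matrix given by the same coordinates.
\end{definition}

\begin{definition}
Let $A$ be an $R$-algebra. With tensor powers taken over $R$, put
\[
\Gamma_n(A)=(A^{\otimes n})^{\mathfrak{S}_n}, \qquad T_n(A)=\bigl((\wedgeE \otimes A)^{\otimes n}\bigr)^{\mathfrak{S}_n}.
\]
Let $D_n(A) \subset T_n(A)$ be the $R$-span of the elements $w^{\otimes n}$ with $w$ decomposable, and put $Q_n(A)=T_n(A)/D_n(A)$.
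\end{definition}

The ring $\Gamma_n(A)$ is spanned by the elements $a^{\otimes n}$, so all of these are $\Gamma_n(A)$-modules. They are finite when $A$ is of finite type over a Noetherian ring $R$. By polarization, $D_n(A)$ is the image of a linear map $\Sym_R^n(E \otimes A)^{\otimes k} \to T_n(A)$. Hence the formation of $Q_n(A)$ commutes with base change on $R$.

Fix $\delta \ge 292$, and let $B$ be the affine space of polynomials
\[
x^\delta+y^\delta+(\text{terms of degree} <\delta).
\]
All of these are reduced. Let $\calA$ be the quotient of $\calO(B)[x,y]$ by the universal polynomial. It is a free $\calO(B)$-module.

\begin{definition}
For $f \in B \cap \fm$, let $o_f \in \Spec \Gamma_n(\calA)$ be the point given by the cycle $n\cdot[0]$ on $\{f=0\}$. We say that $f$ is \textbf{$n$-flat} if $Q_n(\calA)$ is flat over $B$ at $o_f$.
\end{definition}

By openness of flatness, the $n$-flat polynomials form an open subset of $B \cap \fm$. The next three lemmas show that $h$ is $n$-flat unless $\Rep_n(h)$ is defective at $(0,0)$.

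\begin{lemma} \label{Lemma: Rep}
\leavevmode
\begin{enumerate}
\item $\Repc(\calA)$ is flat over $B$. Its fibers are reduced, and $\Repd$ is dense in each of them.
\item If $h \in B$ is irreducible, then $\Repd(h)$ is dense in $\Rep_n(h)$, and the complement of $\Repc(h)$ has codimension at least $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sending a cyclic module to its annihilator is a smooth map to the relative Hilbert scheme. Item~(1) thus follows from the same facts about Hilbert schemes of reduced planar curves \cite{AIK77, BGS81}.

For Item~(2), let $X \subset \bbP^2$ be the closure of $\{h=0\}$, and write a given module of length $n$ as $\calO_X^n/F$. Rego proved that every torsion-free sheaf on a curve with planar singularities is a flat limit of vector bundles \cite[(0.1), Thm.~2.5]{Reg82}. As in Lemma~\ref{Lemma: LocToGlo}, the inclusion $F \subset \calO_X^n$ lifts to such a deformation formally around the support of the module. Thus the module is a limit of modules that are locally cokernels of square matrices. Adding a small multiple of the identity to these matrices moves the support into the smooth locus, where the module can be deformed to $n$ distinct points. This proves density, and so $\Rep_n(h)$ has pure dimension $n^2$.

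Codimension is additive over the points of the support. The pairs of commuting nilpotent $m \times m$ matrices form an irreducible variety of dimension $m^2-1$ \cite{Bar01}, so the non-cyclic modules of length $m$ supported at a singular point have dimension at most $m^2-2$. Those supported at a varying smooth point correspond to non-regular nilpotent matrices and have dimension at most $(m^2-m-2)+1$. This gives the bound.
\end{proof}

Consider the $\GL(V)$-representation
\[
W=\Lambda^{nk}(V \otimes E) \otimes (\det V)^{-k}.
\]
For a quotient $A$ of $R[x,y]$, let $\Cov(A)$ be the module of \textbf{covariants}, that is, of equivariant maps $\Rep_n(A) \to W$. The rule $a^{\otimes n} \mapsto \det \rho(a)$ defines a ring homomorphism
\begin{equation} \label{Eqn: Norm}
\Gamma_n(A) \longrightarrow \calO(\Rep_n(A))^{\GL(V)}.
\end{equation}
It is surjective because the invariants are generated by traces \cite{Pro76}. Hence $\Cov(A)$ is a finite $\Gamma_n(A)$-module.

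The zero weight space of $W$ is $\bigotimes_i \Lambda^k(e_i \otimes E)=(\wedgeE)^{\otimes n}$. The group $\mathfrak{S}_n$ acts on it by permuting the factors, since the signs from the exterior power and from $(\det V)^{-k}$ cancel. Restriction to diagonal representations is therefore a $\Gamma_n(A)$-linear map
\[
\Phi \colon \Cov(A) \longrightarrow T_n(A).
\]
The scheme $\Repd$ is induced, from the normalizer of the diagonal torus, by the scheme of $n$-tuples of distinct points. So the same restriction identifies covariants on $\Repd$ with sections of $T_n(A)$ over the complement of the diagonals.

\begin{lemma} \label{Lemma: FFT}
The image of $\Phi$ is $D_n(A)$.
\end{lemma}
\begin{proof}
An element $s \in E \otimes A$ gives a linear map $\rho(s) \colon V \to V \otimes E$. Define covariants
\[
\theta(s_1,\dots,s_k)=\bigwedge_{j=1}^k \bigl(\rho(s_j)e_1 \wedge \dots \wedge \rho(s_j)e_n\bigr).
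\]
Then $\Phi(\theta(s_1,\dots,s_k))=\pm(s_1 \wedge \dots \wedge s_k)^{\otimes n}$, so it suffices to show that these covariants span $\Cov(A)$ over $R$.

By linear reductivity, every covariant lifts to a covariant of two generic matrices with values in $V^{\otimes nk} \otimes (\det V)^{-k} \otimes E^{\otimes nk}$. Let $\epsilon \in V^{\otimes n}$ be the alternating tensor. By the first fundamental theorem \cite{Pro76}, the covariants with values in $V^{\otimes nk} \otimes (\det V)^{-k}$ are generated over the invariants by the expressions $(m_1 \otimes \dots \otimes m_{nk})(\epsilon^{\otimes k})$ and their permutations, where the $m_i$ are words in the matrices. After tensoring with an element of $E^{\otimes nk}$ and projecting to $W$, these become polarizations of $\theta$. Finally, multiplication by $\det \rho(a)$ replaces $s_1$ by $as_1$, so the span of the $\theta$'s is stable under the invariants.
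\end{proof}

\begin{lemma} \label{Lemma: Flat}
Let $h \in B \cap \fm$ be irreducible. If the local ring of $\Rep_n(h)$ at $(0,0)$ is not defective, then $h$ is $n$-flat.
\end{lemma}
\begin{proof}
We localize all modules and schemes over $\Gamma_n(\calA)$ at $o_h$. Since \eqref{Eqn: Norm} is surjective, a closed invariant subset of $\Rep_n(h)$ that misses $(0,0)$ disappears in this localization. So either $\Rep_n(h)$ is now reduced, or its reduction satisfies $S_2$.

\subsection*{The reduced case}
By Lemma~\ref{Lemma: Rep}(2), a covariant on $\Rep_n(h)$ that vanishes on the diagonal representations is zero. Thus $\Phi \colon \Cov(\calA) \to T_n(\calA)$ is injective on the fiber over $h$. Its target is flat over $B$, so its cokernel is flat \cite[Thm.~22.5]{Mat86}. By Lemma~\ref{Lemma: FFT}, the cokernel is $Q_n(\calA)$.

\subsection*{The $S_2$ case}
Let $t_1,\dots,t_b$ be coordinates on $B$ centered at $h$, and let $B_i=\{t_{i+1}=\dots=t_b=0\}$. Write $D^i \subset T^i$ for the modules $D_n \subset T_n$ of the restriction of $\calA$ to $B_i$. Every $\tau \in T^i$ defines a covariant on $\Repd$ over $B_i$. Let $N^i \subset T^i$ be the submodule of those $\tau$ for which this covariant extends to $\Repc$. We have $D^i \subset N^i$ by Lemma~\ref{Lemma: FFT}.

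We claim that
\begin{equation} \label{Eqn: Saturated}
\tau \in T^i \text{ and } t_i\tau \in N^i \quad \Longrightarrow \quad \tau \in N^i.
\end{equation}
Indeed, the extension of $t_i\tau$ vanishes on $\Repd$ over $B_{i-1}$. By Lemma~\ref{Lemma: Rep}(1) and \cite[11.10.10]{EGA4}, that open subscheme is schematically dense in $\Repc$ over $B_{i-1}$. The extension is therefore divisible by the nonzero divisor $t_i$, and the quotient extends $\tau$.

Next, $N^0=D^0$. The scheme $\Repc(h)$ is reduced, so it is an open subscheme of $\Rep_n(h)_{\mathrm{red}}$, and its complement has codimension at least $2$. By $S_2$, the covariant defined by $\tau \in N^0$ extends to $\Rep_n(h)_{\mathrm{red}}$, and by linear reductivity it lifts to a covariant $\widetilde{\tau}$ on $\Rep_n(h)$. The elements $\tau$ and $\Phi(\widetilde{\tau})$ agree away from the diagonals. Since $(P/(h))^{\otimes n}$ is reduced, they are equal.

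Suppose that $N^{i-1}=D^{i-1}$. Reduction modulo $t_i$ maps $N^i$ into $N^{i-1}$ and $D^i$ onto $D^{i-1}$. Together with \eqref{Eqn: Saturated}, this gives $N^i=D^i+t_iN^i$, and so $N^i=D^i$ by Nakayama's lemma. Now \eqref{Eqn: Saturated} says that $t_i$ is a nonzero divisor on $T^i/D^i$ for every $i$. Thus $t_b,\dots,t_1$ is a regular sequence on $Q_n(\calA)$, which proves flatness.
\end{proof}

We now draw geometric consequences from flatness. Fix $f \in B \cap \fm$ and put $\widehat{A}=\bbC[[x,y]]/(f)$. Call $w \in \wedgeE \otimes \widehat{A}$ \textbf{approximately decomposable} if, for every $j$, its image in the finite-dimensional space $\wedgeE \otimes \widehat{A}/\fm^j$ lies in the Zariski closure of the set of decomposable elements.

\begin{lemma} \label{Lemma: Approx}
Suppose that $f$ is $n$-flat for infinitely many $n$. Let $(Z,u) \in Y^\ell$, and suppose that $I_Z$ contains $\fm^\delta$ and is generated at the origin by $f$ and a polynomial $g$. Then there is an approximately decomposable $w$ with $g(w)=g$ and $u(w)|_Z=u$.
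\end{lemma}
\begin{proof}
Choose an arc $(Z_t,u_t)$ in $Y^\ell$ over $\bbC[[t]]$ that starts at $(Z,u)$ and such that, on the generic fiber, $Z_t$ is reduced and $u_t$ has rank $1$ everywhere. The ring $\calO_{Z_t}$ has a basis of monomials of degree less than $\delta$. Subtracting remainders, we lift $f$ and $g$ to elements $f_t \in B(\bbC[[t]])$ and $g_t$ of the ideal of $Z_t$. Put $A_t=\bbC[[t]][x,y]/(f_t)$, and let $A$ be its local ring at $(x,y,t)$. This ring is Cohen--Macaulay of dimension $2$, and $\calO_{Z_t}=A/(g_t)$ by Nakayama's lemma. Lift $u_t$ to a matrix over $A$.

Let $w_t$ be $g_t^{1-k}$ times the exterior product of the rows of $(g_t \cdot 1_k \,|\, u_t)$. Up to sign, its coordinates are the $i \times i$ minors of $u_t$ multiplied by $g_t^{1-i}$, for $i \ge 0$. At a height $1$ prime containing $g_t$, the quotient by $g_t$ is a field over which $u_t$ has rank $1$, so these minors are divisible by $g_t^{i-1}$. Thus $w_t$ is regular on the punctured spectrum of $A$, and therefore $w_t \in \wedgeE \otimes A$. We have $g(w_t)=g_t$ and $u(w_t)=u_t$. Let $w$ be the reduction of $w_t$ modulo $t$.

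Over the one-dimensional ring $A[1/t]$, the element $w_t$ satisfies the Pl\"ucker relations and vanishes nowhere. It thus trivializes the determinant of a rank $k$ direct summand of $E \otimes A[1/t]$. A projective module with trivial determinant over a one-dimensional Noetherian ring is free \cite{Ser58}. Hence $t^ew_t$ is decomposable over $A$ for some $e$, and the class of $w_t^{\otimes n}$ in $Q_n(A)$ is killed by $t^{en}$.

Let $o \in \Spec \Gamma_n(A_t)$ be the point over $o_f$ with $t=0$. If $a \in A_t$ is invertible in $A$, then $a^{\otimes n}$ is invertible at $o$. So there are natural maps
\[
Q_n(A) \longrightarrow Q_n(A_t)_o \longrightarrow Q_n(\widehat{A}/\fm^j).
\]
When $f$ is $n$-flat, the middle module has no $t$-torsion, and hence $w^{\otimes n}$ maps into $D_n(\widehat{A}/\fm^j)$. This says that every form of degree $n$ on $\wedgeE \otimes \widehat{A}/\fm^j$ that vanishes on the cone of decomposable elements vanishes at $w$. Since this holds for arbitrarily large $n$, the image of $w$ lies in the closure of the cone.
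\end{proof}

\begin{lemma} \label{Lemma: Valuation}
Let $w \in \wedgeE \otimes \widehat{A}$ be approximately decomposable, and suppose that $Z=\Spec \widehat{A}/(g(w))$ has finite length $\ell$. Then $(Z,u(w)|_Z) \in Y^\ell_f$.
\end{lemma}
\begin{proof}
Let $s_1,\dots,s_k$ be generic elements of $E \otimes \widehat{A}$, meaning that their coefficients in a topological basis are indeterminates. Let $\Omega$ be an algebraic closure of the field generated by these indeterminates. The coefficients of $s_1 \wedge \dots \wedge s_k$ generate a $\bbC$-subalgebra of $\Omega$, and the hypothesis says precisely that $w$ defines a closed point of its spectrum. Choose a valuation ring $R$ of $\Omega$ that dominates the local ring at this point. We obtain an element
\[
w_R \in \wedgeE \otimes R[[x,y]]/(f)
\]
that is decomposable over $\Omega$ and reduces to $w$ over the residue field.

For a prime $\fq \subset R$ with residue field $\kappa(\fq)$, let $w_\fq$ be the reduction of $w_R$, and let $Z_\fq$ be the spectrum of $\kappa(\fq)[[x,y]]/(f,g(w_\fq))$. By semicontinuity, its length $\ell(\fq)$ is at most $\ell$. Call $\fq$ \emph{good} if $(Z_\fq,u(w_\fq))$ lies in $Y_f^{\ell(\fq)}$. The zero ideal is good because the corresponding scheme is empty. We must show that the maximal ideal is good.

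Goodness is a constructible condition on $w_\fq$ modulo $\fm^{\ell+1}$. Hence there are finitely many nonzero non-units $\pi \in R$ such that the goodness of $\fq$ depends only on which of them lie in $\fq$. The primes of $R$ are totally ordered. The largest one not containing $\pi$ is $\fq'=\bigcap_i(\pi^i)$, and the next one is $\fq=\sqrt{(\pi)}$. It is thus enough to show that $\fq$ is good if $\fq'$ is.

Let $R'$ be the $\pi$-adic completion of $R_\fq/\fq'R_\fq$. This is a complete valuation ring of rank $1$ with residue field $\kappa(\fq)$, and its fraction field $\Omega'$ is an algebraically closed extension of $\kappa(\fq')$. The ring $A'=R'[[x,y]]/(f)$ is finite and free over $R'[[x]]$. Let $g \in A'$ be the image of $g(w_R)$. The norm of $g$ has nonzero reduction in $\kappa(\fq)[[x]]$, so by Weierstrass preparation it is a unit times a distinguished polynomial $\nu(x)$. Hence $A'/(g)$ is finite over $R'$. It is also torsion-free. Indeed, if $ca=gb$ with $0 \ne c \in R'$, then $c$ divides $\nu b$. Since $A'/(\nu)$ is free over $R'$, it follows that $c$ divides $b$, and so $g$ divides $a$. Therefore $Z'=\Spec A'/(g)$ is an $R'$-point of $\Hilb^{\ell(\fq)}$ with special fiber $Z_\fq$.

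Since $Y_f^{\ell(\fq)}$ is closed, it remains to show that it contains the generic fiber of $(Z',u(w_R))$. This can be checked separately at each point $p$ of the support. The coordinates of $p$ lie in the maximal ideal of $R'$, so elements of $A'$ can be expanded in power series at $p$, and the component of the generic fiber at $p$ is cut out by the expansion of $g$. If $p$ is the origin, then this component is $Z_{\fq'}$, and we use that $\fq'$ is good.

Any other $p$ is a smooth point of $\{f=0\}$, because the singular points have coordinates in $\bbC$. The completed local ring at $p$ is then $\Omega'[[z]]$. The expansion of $w_R$ satisfies the Pl\"ucker relations, so over this discrete valuation ring it is the exterior product of the rows of a matrix $(M \,|\, M')$. Using Smith normal form, deform $M$ so that its determinant has only simple zeros. At each of these, $\adj(M)M'$ has rank at most $1$. This exhibits the component at $p$ as a limit of the required kind.
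\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: B}]
The completed local ring of $\Rep_n(h)$ at $(0,0)$ depends only on $\bbC[[x,y]]/(h)$. For large $\delta$, finite determinacy lets us add to $h$ the form $x^\delta+y^\delta$ and a general form of degree $\delta-1$. By Bertini's theorem, we may thus assume that $h$ is an irreducible member of $B$.

Take $k$, $\ell$, $f_*$, and $\Sigma$ as in Proposition~\ref{Prop: Excess}. Suppose that there are infinitely many $n$ for which the local ring is not defective. For each of them, $h$ is $n$-flat by Lemma~\ref{Lemma: Flat}, and so $h+\varepsilon f_*$ is $n$-flat for all but finitely many $\varepsilon$. Since $\bbC$ is uncountable, we can choose $\varepsilon \ne 0$ so that $f=h+\varepsilon f_*$ is $n$-flat for all of these $n$.

Let $(Z,u) \in \Sigma$. Then $h \in \fm^{292} \subset \fm I_Z$, so $I_Z$ is generated at the origin by $f$ and one other element. Lemmas~\ref{Lemma: Approx} and~\ref{Lemma: Valuation} give $(Z,u) \in Y^\ell_f$. Thus $\Sigma \subset Y_f^\ell$, which contradicts \eqref{Eqn: DimY}.
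\end{proof}

\section{The Dimension Count} \label{Sec: Count}
It remains to prove Proposition~\ref{Prop: Excess}. We construct a configuration of points that has few deformations with the same asymptotic behavior, and then we use a torus action to convert it into a large family supported at the origin. Put
\[
\alpha=65, \qquad \beta=\frac{5\alpha-1}{2}=162, \qquad \sigma=\beta-2\alpha-1=31,
\]
and $\ell=2\alpha\beta=21060$.

Let $a_1,b_1,a_2,b_2$ be general forms of degree $\alpha$ in $S=\bbC[x,y,z]$, and put $a_3=a_1+a_2$ and $b_3=b_1+b_2$. For $j=1,2,3$, the ideal $J_j=(a_j,b_j)$ defines a reduced set $Z_j \subset \bbP^2$ of $\alpha^2$ points. These sets are disjoint. For $i \ne j$ we have
\[
a_ib_j-a_jb_i=\pm\Delta, \qquad \text{where } \Delta:=a_1b_2-a_2b_1.
\]
So all three sets lie on the curve $C=\{\Delta=0\}$. This curve is smooth by Bertini's theorem, since it is the preimage of a general quadric under a morphism $\bbP^2 \to \bbP^3$. It has degree $2\alpha$, and $\chi(\calO_C)=3\alpha-2\alpha^2$.

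\begin{lemma} \label{Lemma: Independent}
\leavevmode
\begin{enumerate}
\item For $i \ne j$, the set $Z_i \cup Z_j$ imposes independent conditions on forms of degree $2\alpha-1$.
\item The set $Z_1 \cup Z_2 \cup Z_3$ imposes independent conditions on forms of degree $\beta-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $H=S/(x^\alpha,y^\alpha,z^\alpha)$ and $l=x+y+z$. Following Stanley \cite{Sta80}, we apply the hard Lefschetz theorem to $(\bbP^{\alpha-1})^3$, whose cohomology ring is $H$. It gives
\begin{equation} \label{Eqn: Lefschetz}
(H/l^mH)_q=0 \qquad \text{if } 2q-m \ge 3\alpha-3.
\end{equation}
Each $Z_j$ imposes independent conditions in degrees at least $2\alpha-2$. Item~(1) therefore asserts that $S/(a_1,b_1,a_2,b_2)$ vanishes in degree $2\alpha-1$. Item~(2) asserts that the cokernel $M$ of $S \to \bigoplus_j S/J_j$ vanishes in degree $\beta-1$. The module $M$ has two generators $\epsilon_1,\epsilon_2$ and the relations
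\[
a_1\epsilon_1, \quad b_1\epsilon_1, \quad a_2\epsilon_2, \quad b_2\epsilon_2, \quad a_2\epsilon_1+a_1\epsilon_2, \quad b_2\epsilon_1+b_1\epsilon_2.
\]
In particular, it is killed by $(a_1,b_1,a_2,b_2)^2$.

Both vanishing statements are open conditions on the four forms, so we may check them for
\[
(a_1,b_1,a_2,b_2)=(x^\alpha,\ y^\alpha,\ z^\alpha,\ x^\alpha+\eta l^\alpha)
\]
with $\eta \in \bbC$ general. The first is \eqref{Eqn: Lefschetz} with $m=\alpha$. For the second, note that $M=M/l^{2\alpha}M$ when $\eta \ne 0$. When $\eta=0$, the relations show that $M/l^{2\alpha}M=(H/l^{2\alpha}H)^{2}$, which vanishes in degree $\beta-1$ by \eqref{Eqn: Lefschetz}. We conclude by semicontinuity.
\end{proof}

\begin{lemma} \label{Lemma: Residual}
There is a form $\Psi$ of degree $\beta$ that cuts out on $C$ a reduced divisor $Z=Z_0+Z_1+Z_2+Z_3$. Moreover, for $j=1,2,3$:
\begin{enumerate}
\item a form of degree $\beta-1$ that vanishes on $Z_1 \cup Z_2 \cup Z_3$ is divisible by $\Delta$;
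\item a form of degree $\beta-2$ that vanishes on $Z_0 \cup Z_j$ is divisible by $\Delta$;
\item the forms of degree $\beta-3$ that vanish on $Z_0$ restrict to a subspace of $\calO_{Z_j}$ of codimension at most $3\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $L=\calO_C(\beta)(-Z_1-Z_2-Z_3)$. Lemma~\ref{Lemma: Independent}(2) gives $H^1(L(-1))=0$. Thus $L$ is $0$-regular, hence globally generated, and we take $Z_0$ to be the divisor of a general section. Since
\[
\chi(L(-1))=2\alpha(\beta-1)-3\alpha^2+3\alpha-2\alpha^2=0,
\]
we also have $H^0(L(-1))=0$, which is Item~(1).

Write $\{1,2,3\}=\{i,i',j\}$, and put
\[
L_j=\calO_C(\beta)(-Z_0-Z_j) \cong \calO_C(Z_i+Z_{i'}).
\]
The canonical bundle of $C$ is $\calO_C(2\alpha-3)$, so Lemma~\ref{Lemma: Independent}(1) and Serre duality give $H^0(L_j(-2))=0$. This is Item~(2). It follows that $h^1(L_j(-3))=-\chi(L_j(-3))=3\alpha$, which implies Item~(3).
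\end{proof}

\begin{lemma} \label{Lemma: Torus}
Let $\Gm$ act on an irreducible affine variety $U$, and let $\xi \in U$ be a point for which $\xi_0=\lim_{t \to 0} t \cdot \xi$ exists. Let $U^+$ be the closed set of points with limit $\xi_0$, and let $U^-$ be the zero set of all homogeneous functions of positive weight. Then
\[
\dim_{\xi_0} U^- \ge \dim U-\dim_\xi U^+.
\]
\end{lemma}
\begin{proof}
Let $G \subset U \times U \times \bbA^1$ be the closure of the set of triples $(\zeta,t\cdot\zeta,t)$ with $t \ne 0$. Its fiber $G_0$ over $t=0$ has pure dimension $\dim U$ and contains $(\xi,\xi_0)$. A function $\psi$ of weight $m$ satisfies $\psi(t \cdot \zeta)=t^m\psi(\zeta)$. At a point $(\zeta,\zeta') \in G_0$, we therefore have $\psi(\zeta')=0$ if $m>0$, $\psi(\zeta')=\psi(\zeta)$ if $m=0$, and $\psi(\zeta)=0$ if $m<0$. So the second projection maps $G_0$ to $U^-$, and its fiber over $\xi_0$ is contained in $U^+$. The inequality follows.
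\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: Excess}]
Choose coordinates so that $Z$ misses the line $z=0$, and set $z=1$. Let $I_j \subset P$ be the ideal of $Z_j$, for $0 \le j \le 3$. The top-degree forms of $I_Z=(\Delta,\Psi)$ generate the complete intersection ideal $(\Delta_*,f_*)$, where $\Delta_*$ and $f_*$ are the top-degree forms of $\Delta$ and $\Psi$. Call the corresponding scheme $Z_*$.

Grade the module $P^4$ by giving its basis $v_0,v_1,v_2,v_3$ the degrees $0,\sigma,\sigma,\sigma$. The gradings define an action of $\Gm$ on $\Quot^\ell(P^4) \times \Hilb^\ell$, normalized so that the plane contracts to the origin as $t \to 0$. Consider the pairs consisting of a quotient of $P^4$ supported at $\ell$ distinct points together with its support. They form an irreducible invariant locus of dimension $5\ell$, which contains
\[
\xi=(P^4/K,\ Z), \qquad K=\bigoplus_{j=0}^3 I_jv_j.
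\]
The limit of $\xi$ is $\xi_0=(P^4/\gr K,\ Z_*)$, where $\gr K$ is the module of top-degree forms.

Choose monomial bases of $P^4/\gr K$ and of $\calO_{Z_*}$. The pairs for which these monomials remain bases form an invariant affine neighborhood of $\xi_0$. Let $U$ be the intersection of this neighborhood with the closure of our locus. If a homogeneous element of degree $q$ is expanded in one of the two bases, then the coefficient of a monomial of degree $q'$ is a function on $U$ of weight $q-q'$.

\subsection*{The attracting set}
We bound the tangent space to $U^+$ at $\xi$. Near $\xi$, the variety $U$ is the graph of the support map. So a tangent vector is a homomorphism $\phi \colon K \to P^4/K$, with components $\phi_{ij} \colon I_i \to \calO_{Z_j}$. The induced deformation $\phi_Z \colon I_Z \to \calO_Z$ of $Z$ is given on $Z_j$ by $\phi_{jj}$.

All functions of weight at most $0$ are constant on $U^+$. If $\phi$ is tangent to $U^+$, then $\phi$ and $\phi_Z$ therefore \emph{lower degrees}: they send an element of degree at most $q$ to a class represented in degree at most $q-1$. We now count such $\phi$. The results are collected in Table~\ref{Table: Count}.

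\subsubsection*{The components $\phi_{ij}$ with $i \ne j$ and $i,j \ge 1$}
The images of $a_i$ and $b_i$ are represented by polynomials $a'$ and $b'$ of degree at most $\alpha-1$. The polynomial $b_ia'-a_ib'$ determines $(a',b')$, has degree at most $2\alpha-1$, and vanishes on $Z_i \cup Z_j$. By Lemma~\ref{Lemma: Independent}(1), such polynomials form a space of dimension $\binom{2\alpha+1}{2}-2\alpha^2=\alpha$.

\subsubsection*{The diagonal components}
The value $\phi_Z(\Delta)$ depends on at most $\binom{2\alpha+1}{2}$ parameters. Suppose that it vanishes. Let $j \ge 1$, choose $i \ge 1$ different from $j$, and represent $\phi_{jj}(a_j)$ and $\phi_{jj}(b_j)$ by polynomials $a'$ and $b'$ of degree at most $\alpha-1$. Since $\Delta=\pm(b_ia_j-a_ib_j)$, the polynomial $b_ia'-a_ib'$ vanishes on $Z_i \cup Z_j$. As before, $\phi_{jj}$ depends on at most $\alpha$ parameters. If $\phi_{11}$, $\phi_{22}$, and $\phi_{33}$ vanish too, then $\phi_Z(\Psi)=0$ by Lemma~\ref{Lemma: Residual}(1). In that case $\phi_Z=0$, and hence $\phi_{00}=0$.

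\subsubsection*{The components $\phi_{j0}$ with $j \ge 1$}
The images of $a_j$ and $b_j$ are represented by polynomials $a'$ and $b'$ of degree at most $\alpha+\sigma-1$. The polynomial $b_ja'-a_jb'$ has degree at most $\beta-2$ and vanishes on $Z_0 \cup Z_j$. By Lemma~\ref{Lemma: Residual}(2), it is $\Delta$ times a polynomial of degree at most $\sigma-1$. If it is zero, then $(a',b')$ is $(a_j,b_j)$ times a polynomial of degree at most $\sigma-1$. So $\phi_{j0}$ depends on at most $\sigma(\sigma+1)$ parameters.

\subsubsection*{The components $\phi_{0j}$ with $j \ge 1$}
Since $Z_0$ and $Z_j$ are disjoint, $\phi_{0j}$ is multiplication by some $\psi \in \calO_{Z_j}$. If $c \in I_0$ has degree at most $\beta-3$, then $\psi c$ is represented in degree at most $\beta-4-\sigma=2\alpha-3$. The Euler--Jacobi formula for the complete intersection $Z_j$ then gives
\[
\sum_{p \in Z_j} \frac{\psi(p)\,c(p)}{\operatorname{Jac}(a_j,b_j)(p)}=0.
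\]
By Lemma~\ref{Lemma: Residual}(3), these equations confine $\psi$ to a space of dimension at most $3\alpha$.

\begin{table}[ht]
\caption{Bounds for the tangent space to $U^+$} \label{Table: Count}
\begin{tabular}{l l r}
\texttt{Components} & \texttt{Bound} & \texttt{Value} \\
\hline
$\phi_{ij}$, $i \ne j$, $i,j \ge 1$ & $6\alpha$ & $390$ \\
$\phi_{00},\dots,\phi_{33}$ & $\binom{2\alpha+1}{2}+3\alpha$ & $8710$ \\
$\phi_{10},\phi_{20},\phi_{30}$ & $3\sigma(\sigma+1)$ & $2976$ \\
$\phi_{01},\phi_{02},\phi_{03}$ & $9\alpha$ & $585$ \\
\hline
Total & & $12661$
\end{tabular}
\end{table}

\subsection*{The repelling set}
Lemma~\ref{Lemma: Torus} now gives $\dim_{\xi_0}U^- \ge 5\ell-12661$. The basis monomials of $\calO_{Z_*}$ have degree at most $2\alpha+\beta-2=290$. For a point $(P^4/K',Z')$ of $U^-$, all coefficients of positive weight vanish, and so $\fm^{291} \subset I_{Z'}$. For the same reason, the expansion of $f_*$ in $\calO_{Z'}$ involves only basis monomials of degree at least $\beta$. By the symmetry of the Hilbert function of $Z_*$, there are $\binom{2\alpha}{2}=8385$ of these. The locus $U' \subset U^-$ where $f_* \in I_{Z'}$ contains $\xi_0$, so
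\[
\dim_{\xi_0}U' \ge 5\ell-12661-8385=4\ell+14.
\]

We replace $U$ by a smaller neighborhood of $\xi_0$, and $U'$ by its intersection with it. Subtracting remainders extends $f_*$ and $\Delta_*$ to sections of the ideal of the universal subscheme. By Nakayama's lemma, we may assume that these sections generate the ideal at the origin. On $U'$ the first section is $f_*$ itself. Since $Z_*$ is Gorenstein, we may also assume that there is a family of linear forms $\lambda$ on the rings $\calO_{Z'}$ such that the pairings $(a,b) \mapsto \lambda(ab)$ are nondegenerate.

At every point of $U$, the ideal $I_{Z'}$ kills $P^4/K'$, because this is a closed condition. Given a basis $\omega_1,\dots,\omega_\ell$ of the dual of $P^4/K'$, we can thus define an $\ell \times 4$ matrix $u$ over $\calO_{Z'}$ by
\[
\lambda(u_{ij}\,a)=\omega_i(av_j) \qquad \text{for all } a \in \calO_{Z'}.
\]
This is a morphism from a $\GL_\ell$-bundle over $U$ to the space of pairs $(Z',u)$. It is injective, since $(Z',u)$ determines the $\omega_i$ as linear forms on $P^4$, and $K'$ is their common kernel. Over a general point of $U$, the scheme $Z'$ is reduced and $u$ has rank $1$ at each of its points. Hence the image lies in $Y^\ell$, with $k=\ell$.

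Let $\Sigma$ be the image of the part of the bundle lying over $U'$. Then $\dim \Sigma \ge \ell^2+4\ell+14>\ell(k+4)$, and the schemes $Z'$ that occur have the required properties.
\end{proof}

\begin{thebibliography}{BGS81}

\bibitem[AIK77]{AIK77} A.~Altman, A.~Iarrobino, and S.~Kleiman, \emph{Irreducibility of the compactified Jacobian}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1--12.

\bibitem[Bar01]{Bar01} V.~Baranovsky, \emph{The variety of pairs of commuting nilpotent matrices is irreducible}, Transform. Groups \textbf{6} (2001), 3--8.

\bibitem[BGS81]{BGS81} J.~Brian\c{c}on, M.~Granger, and J.-P.~Speder, \emph{Sur le sch\'ema de Hilbert d'une courbe plane}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 1--25.

\bibitem[Dri02]{Dri02} V.~Drinfeld, \emph{On the Grinberg--Kazhdan formal arc theorem}, arXiv:math/0203263.

\bibitem[Dri13]{Dri13} V.~Drinfeld, \emph{On algebraic spaces with an action of $\Gm$}, arXiv:1308.2604.

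\bibitem[EGA]{EGA4} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Fal96]{Fal96} G.~Faltings, \emph{Moduli-stacks for bundles on semistable curves}, Math. Ann. \textbf{304} (1996), 489--515.

\bibitem[HL10]{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Iar72]{Iar72} A.~Iarrobino, \emph{Reducibility of the families of $0$-dimensional schemes on a variety}, Invent. Math. \textbf{15} (1972), 72--77.

\bibitem[Kas12]{Kas12} J.~L.~Kass, \emph{An explicit non-smoothable component of the compactified Jacobian}, J. Algebra \textbf{370} (2012), arXiv:1108.2706.

\bibitem[Kas15]{Kas15} J.~L.~Kass, \emph{The compactified jacobian can be nonreduced}, arXiv:1507.08558.

\bibitem[KK81]{KK81} S.~Kleiman and H.~Kleppe, \emph{Reducibility of the compactified Jacobian}, Compositio Math. \textbf{43} (1981), 277--280.

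\bibitem[LS21]{LS21} A.~Linshaw and B.~Song, \emph{Standard monomials and invariant theory for arc spaces III: special linear group}, arXiv:2108.08991.

\bibitem[Mat86]{Mat86} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MO07]{MO07} A.~Marian and D.~Oprea, \emph{The level-rank duality for non-abelian theta functions}, Invent. Math. \textbf{168} (2007), 225--247.

\bibitem[NS97]{NS97} D.~S.~Nagaraj and C.~S.~Seshadri, \emph{Degenerations of the moduli spaces of vector bundles on curves I}, Proc. Indian Acad. Sci. Math. Sci. \textbf{107} (1997), 101--137.

\bibitem[Pro76]{Pro76} C.~Procesi, \emph{The invariant theory of $n \times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem[Reg82]{Reg82} C.~J.~Rego, \emph{Compactification of the space of vector bundles on a singular curve}, Comment. Math. Helv. \textbf{57} (1982), 226--236.

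\bibitem[Ser58]{Ser58} J.-P.~Serre, \emph{Modules projectifs et espaces fibr\'es \`a fibre vectorielle}, S\'eminaire Dubreil--Pisot 1957/58, Expos\'e 23.

\bibitem[Ses82]{Ses82} C.~S.~Seshadri, \emph{Fibr\'es vectoriels sur les courbes alg\'ebriques}, Ast\'erisque \textbf{96} (1982).

\bibitem[Sta80]{Sta80} R.~Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\bibitem[Str82]{Str82} E.~Strickland, \emph{On the conormal bundle of the determinantal variety}, J. Algebra \textbf{75} (1982), 523--537.

\bibitem[Sun03]{Sun03} X.~Sun, \emph{Moduli spaces of $\mathrm{SL}(r)$-bundles on singular irreducible curves}, arXiv:math/0303198.

\bibitem[SY26]{SY26} J.~Sempliner and X.~Yang, \emph{On the normality of the commuting scheme}, arXiv:2609.27360.

\end{thebibliography}

\end{document}
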